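\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Dir}{\mathsf{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Stable Ginzburg--Landau Vortices and Multiplicity One in Codimension 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study critical points of the complex Ginzburg--Landau energy with energy $O(|\log\eps|)$ and bounded Morse index, in any dimension $n\geq 3$. We prove that if the vortex sets lie within distance $\eps^{\alpha}$ of a smooth submanifold of codimension two, with $\alpha>1/2$, then the limit varifold has multiplicity one. Nothing is assumed about the geometry or topology of the vortex sets inside this tube. The same holds for every $\alpha>0$ if the vortex sets are connected, in the sense of a Poincar\'e inequality. As an application, an entire solution of finite index and natural energy growth whose vortex set lies in a cylinder has degree at most one. The proofs rest on an exact Weitzenb\"ock formula linking the second variation to a family of Dirac operators whose spectral flow is twice the degree.
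\end{abstract}

\maketitle

\section{Introduction}

In a 2018 paper \cite{Ste}, Stern shows that the energy of stationary $p$-harmonic maps to the circle concentrates, as $p\uparrow 2$, on a stationary rectifiable varifold of codimension two. The question that motivates his paper comes from the older theory of the Ginzburg--Landau energies
$$E_{\eps}(u)=\int_M e,\qquad e=\frac12|du|^2+W,\qquad W=\frac{(1-|u|^2)^2}{4\eps^2},$$
defined on maps $u:M^n\to\R^2$. Let $u_i$ be critical points of $E_{\eps_i}$ with $\eps_i\to0$ and
\begin{equation}\label{growth}
E_{\eps_i}(u_i;K)\leq C(K)|\log\eps_i|\quad\text{for every compact }K\subset M.
\end{equation}
Along a subsequence, the measures $e/(\pi|\log\eps_i|)$ converge to the sum of a smooth measure and the weight of a stationary rectifiable $(n-2)$-varifold $V$ \cite{BBO,Ste2,PS}. Min-max methods produce such sequences with $V\neq0$ on every closed manifold \cite{Ste2}. Stern asks whether $V$ is integral, at least when the Morse indices are bounded. This would make the min-max construction an existence theory for stationary integral varifolds of codimension two.

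Integrality holds for minimizers \cite{LR} and when $n=2$ \cite{CM}, but Pigati and Stern \cite{PS} showed that it fails in general. Their examples come from the helical solutions of D\'avila, del Pino, Medina and Rodiac \cite{DDMR}. In these, several vortex filaments share a thin tube, and their interaction contributes to the energy at leading order. Pigati and Stern ask again whether an index bound restores integrality. The issue is thus whether several sheets of vorticity can stay together in a thin tube in a stable way.

For the Allen--Cahn equation, such questions are answered by showing that the layers are ordered graphs and then moving them apart \cite{WW,ChM}. In codimension two there is no ordering. Moreover, when $n\geq4$, two sheets can be joined along a branch locus, as in the complex curve $z^2=y$, and then there is no single sheet to move. Even in the plane, the instability of solutions of higher degree was long known only in the radial case \cite{OS}. The general planar case was settled very recently by Liu and Zhao \cite{LZ}, with a two-dimensional argument that uses rigorous numerical bounds.

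In this paper we give a mechanism for instability that works in all dimensions and needs no decomposition into sheets. Let $M^n$ be a Riemannian manifold without boundary, $n\geq3$, and let $u_i$ be as above. Let $\Sigma_i$ be connected, properly embedded $(n-2)$-submanifolds of an open set $U\subset M$, converging smoothly and with multiplicity one to another such submanifold $\Sigma$. We consider the condition
\begin{equation}\label{rate}
U\cap\{|u_i|\leq\tfrac12\}\subset\{x\mid dist(x,\Sigma_i)\leq\eps_i^{\alpha}\},
\end{equation}
and write $\kappa_i$ for the degree of $u_i/|u_i|$ on a small circle linking $\Sigma$.

\begin{thm}\label{thm1}
Suppose that the critical points $u_i$ satisfy \eqref{growth}, have uniformly bounded Morse index, and satisfy \eqref{rate} for some $\alpha>1/2$. Then $|\kappa_i|\leq1$ for large $i$, and the restriction of $V$ to $U$ is either zero or $\Sigma$ with multiplicity one.
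\end{thm}

For slower rates we obtain the same conclusion when the vortex sets are connected. Since $W$ is concentrated on the vortex set, this is naturally expressed by a Poincar\'e inequality with weight $W$.

\begin{thm}\label{thm2}
Theorem \ref{thm1} holds for every $\alpha>0$ under the following additional hypothesis. There are $\delta>0$ and $\alpha_0\in(0,\alpha)$ such that, with $\ell=\eps_i^{\alpha_0}$,
\begin{equation}\label{conn}
\inf_{c\in\R}\int_{B_{\ell}(x)}W|f-c|^2\leq\eps_i^{\delta}\int_{B_{2\ell}(x)}\big(W|df|^2+e|f|^2\big)
\end{equation}
for all smooth $f$ and all $x\in\Sigma_i$ with $B_{2\ell}(x)\Subset U$.
\end{thm}

Thus, at any polynomial rate, branching cannot stabilize a cluster of sheets: a stable cluster of higher multiplicity must be nearly disconnected.

Our third result concerns entire solutions. Brezis asked whether a solution on $\R^{n-2}\times\R^2$ with $|u(y,z)|\to1$ as $|z|\to\infty$, uniformly in $y$, must be independent of $y$. The helical solutions of \cite{DDMR} are counterexamples of every degree $\kappa\geq2$. We show that any solution of higher degree with natural energy growth has infinite index, under a much weaker confinement condition.

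\begin{thm}\label{thm3}
Let $u$ solve $\Delta u=-(1-|u|^2)u$ on $\R^n$, $n\geq3$, with finite Morse index and $E_1(u;B_R)=O(R^{n-2}\log R)$. Suppose that
$$\{|u|\leq\tfrac12\}\subset\{(y,z)\in\R^{n-2}\times\R^2\mid |z|\leq C(1+|y|)^{\beta}\}$$
for some $\beta<1/2$. Then $u$ has degree $0$ or $\pm1$ about this region.
\end{thm}

A stable planar solution of finite potential energy has logarithmic energy growth \cite{BMR} and extends trivially to a stable solution on $\R^3$. Together with \cite{Mir}, Theorem \ref{thm3} therefore gives a proof of the classification in \cite{LZ} for such solutions which uses no numerical estimates.

The main new ingredient is an identity. Put $w=\eps^{-2}(1-|u|^2)$, and let $Q$ be the second variation. For $\mu\in\R$ we define a Dirac-type operator $\cD_{\mu}$ on pairs $(\phi,\lambda)$, where $\phi$ is a spinor-valued variation of $u$ and $\lambda$ is an auxiliary spinor. In Euclidean space, when $w>0$,
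$$\|\cD_{\mu}(\phi,\lambda)\|^2=Q(\phi)+\int\frac{\eps^2}{2}(w+\mu^2)^2|\nabla\psi|^2+(w+\mu^2)|\phi-N_{\mu}\psi|^2,$$
where $\psi=-\lambda/(w+\mu^2)$ and $N_{\mu}\psi$ is an explicit combination of translations and phase rotations of $u$. For stable $u$, every low mode of $\cD_{\mu}$ is therefore locally a rigid motion of the whole cluster, and rigid motions account for a spectral flow of at most $2$ as $\mu$ runs through $\R$. Index theory shows that the spectral flow is $2|\kappa|$, whatever happens inside the tube.

Several ideas here have earlier sources. Summing the second variation over a family of symmetries goes back to Lawson and Simons \cite{LS}; see \cite{Cheng} for the Ginzburg--Landau equation. First-order structures are used to test stability in the abelian Higgs model in \cite{GS,Bad,BGH}, and spinors are used for stable minimal surfaces in \cite{Str}. Producing low modes by twisting and index theory is the method of Gromov--Lawson \cite{GL} and Vafa--Witten \cite{VW}. Our operators are of the type studied by Callias \cite{Cal} and Jackiw--Rossi \cite{JR}.

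These results fall short of the full integrality conjecture. They say nothing about nearly disconnected sheets more than $\sqrt{\eps}$ apart, which is the regime of the examples in \cite{PS}. We also do not treat $p$-harmonic maps, and we do not decide whether a solution of degree one in Theorem \ref{thm3} is independent of $y$.

\subsection{Outline of the Paper:}
In Section \ref{sec2} we collect known estimates and describe the local model for a thin tube. Section \ref{sec3} contains the Weitzenb\"ock formula. In Section \ref{sec4} we show that a Poincar\'e inequality is automatic when $\alpha>1/2$. In Section \ref{sec5} we compute the spectral flow in two ways and deduce that $|\kappa|\leq1$. In Section \ref{sec6} we pass from the degree to the density and prove the theorems. An appendix contains the estimates away from the tube.

\section{Preliminaries: Solutions Concentrated in a Thin Tube}\label{sec2}

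\subsection{Known Estimates}
We write $m=n-2$ and $\Lambda=|\log\eps|$, and usually omit the index $i$. Let $u^{\perp}$ be the rotation of $u$ by $\pi/2$, and put
$$w=\eps^{-2}(1-|u|^2),\qquad j=u^{\perp}\cdot du.$$
A critical point satisfies
\begin{equation}\label{eqs}
\Delta u=-wu,\qquad\dv j=0,\qquad-\frac{\eps^2}{2}\Delta w+|u|^2w=|du|^2,
\end{equation}
and the tensor $T=eg-du\otimes du$ is divergence-free. The second variation is
$$Q(\phi)=\int|d\phi|^2-w|\phi|^2+2\eps^{-2}|u\cdot\phi|^2,$$
and $u$ is \emph{stable} in an open set if $Q\geq0$ on variations compactly supported there. We use the following facts from \cite[Sections 1 and 2.1]{PS}.

\begin{prop}\label{known}
Let $u_i$ be critical points satisfying \eqref{growth}, with respect to smoothly converging metrics.
\begin{enumerate}
\item[(a)] Along a subsequence, $e/(\pi\Lambda)\rightharpoonup\|V\|+f\,dv_g$, where $f$ is smooth and $V$ is a stationary rectifiable $m$-varifold with density at least $1$ on its support. For each $c\in(0,1)$, the sets $\{|u_i|\leq c\}$ converge locally to $spt\|V\|$ in the Hausdorff sense.
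\item[(b)] On compact sets, $|du|^2\leq w+C$, and $E_{\eps}(u;B_s(x))\leq C\Lambda s^m$ for all small $s$.
\end{enumerate}
\end{prop}

\subsection{The Local Model}
Let $L=\log\Lambda$ and $Z=B^m_{4L}\times D_4\subset\R^m\times\R^2$. Points are written $x=(y,z)$, and $\theta=\arg z$. The constants $C$ and $\delta>0$ do not depend on $i$, and may change from line to line.

\begin{defn}
A sequence of critical points on $(Z,g)$ with $\eps\to0$ is a \emph{thin tube} of exponent $\alpha\in(0,1)$ and degree $\kappa$ if the following hold, with $\rho=\eps^{\alpha}$.
\begin{enumerate}
\item[(T1)] For each $k$, the metric $g$ is within $C_k\eps^{\delta}$ of the Euclidean metric in $C^k$.
\item[(T2)] $|du|^2\leq w+1$, and $E_{\eps}(u;B_s(x))\leq C\Lambda s^m$ for all balls $B_s(x)\subset Z$.
\item[(T3)] For $|z|\geq\rho$, we have $|du-\kappa u^{\perp}d\theta|\leq\eps^{\delta}/|z|$ and $|w|\leq C\Lambda/|z|^2$.
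\end{enumerate}
\end{defn}

From here through Proposition \ref{density}, $u$ is a thin tube, and estimates are asserted away from $\partial Z$. Put $q=w+2\geq1$. Then
\begin{equation}\label{qbounds}
e+|w|\leq Cq\leq C\eps^{-2},\qquad|dq|\leq Cq/\eps,\qquad\int_{B_s(x)}q\leq C\Lambda s^m.
\end{equation}
The first bound follows from (T2). By \eqref{eqs}, $|\Delta q|\leq C\eps^{-2}q$, so the second follows from the Harnack inequality and the gradient estimate on balls of radius $\eps$. For the third, integrate $w=|du|^2+4W-\frac12\Delta|u|^2$ against a cutoff.

By \eqref{qbounds}, $\int dist(x,\cdot)^{2-n}q\leq C\Lambda^2$ on unit balls. Schur's test then gives the trace inequality
\begin{equation}\label{trace}
\int q|f|^2\leq C\Lambda^2\|f\|_{H^1}^2
\end{equation}
for $f$ supported in the interior of $Z$. We also have
\begin{equation}\label{jbounds}
|du-u^{\perp}j|\leq C\eps q,\qquad|dj|\leq C\eps q^{3/2}.
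\end{equation}
These follow from $du=u(u\cdot du)+u^{\perp}j+\eps^2w\,du$, and from $dj=d\log|u|^2\wedge j$ where $u\neq0$.

Let $\tilde j$ be the pullback by $u$ of a smooth one-form on $\R^2$ which equals the angular form outside the disk of radius $9/10$, and let $\Omega=d\tilde j$. Then $\Omega$ is supported in $\{|z|<\rho\}$, and its $dz^1\wedge dz^2$ component $\Omega_{12}$ has integral $2\pi\kappa$ on each slice $\{y\}\times D_1$. Moreover
\begin{equation}\label{omega}
|\Omega|\leq CW,\qquad|\tilde j-j|\leq C\eps q,\qquad 2e\leq|\tilde j|^2+C\eps^2q^2.
\end{equation}

\subsection{Stationarity and Consequences}
Fix a radial cutoff $\zeta(z)$, equal to $1$ on $D_{1/2}$ and supported in $D_1$. Fix radial mollifiers $\vartheta_s$ on $\R^m$, supported in $B_s$. Set
$$a(y)=\int\zeta^2e\,dz,\qquad b(y)=\int\zeta^2(|\partial_yu|^2+2W)\,dz,\qquad A=\vartheta_1*a(0).$$
By (T2) and (T3), $A\leq C\Lambda$, and $A\geq\Lambda/C$ if $\kappa\neq0$.

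\begin{lem}\label{averages}
Uniformly on $B_{3L}$, for $\Lambda^{-101}\leq s\leq1$,
$$\vartheta_s*b=\pi\kappa^2+o(1),\qquad\vartheta_s*a=A+O(\log\Lambda).$$
Moreover, $a=A+o(\Lambda)$ on $B_1$ outside a set of measure $o(1)$.
\end{lem}

\begin{proof}
By (T1), the equation $\dv T=0$ reads
\begin{equation}\label{stat}
\int(e\,\delta_{kl}-\partial_ku\cdot\partial_lu)\,\partial_kX^l\,dx=O(\eps^{\delta})\int e\,(|X|+|DX|)\,dx.
\end{equation}
Take $X=\vartheta_s(y-y_0)\zeta^2z$. Differentiating the factor $z$ gives $\vartheta_s*b(y_0)$. By (T3), differentiating $\zeta^2$ gives $-\pi\kappa^2+O(\eps^{\delta})$. Differentiating $\vartheta_s$ gives at most $Cs^{-m-1}\int_{B_s(y_0)\times D_1}|z||\partial_yu||du|$. This is $O(\eps^{\delta})$, by (T2) where $|z|\leq\rho$ and by (T3) elsewhere. The first claim follows.

Taking $X=\zeta^2X(y)$ horizontal gives $\nabla a=\dv B+R$, where the averages of $|B|$ and $|R|$ over balls of radius $s$ are bounded. Let $G_s$ be the radial vector field supported in $B_s$ with $\dv G_s=\delta_0-\vartheta_s$. For $s\leq s'\leq2s$,
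$$\vartheta_s*a-\vartheta_{s'}*a=(G_{s'}-G_s)*\nabla a=O(1),$$
and similarly $\nabla\vartheta_1*a=O(1)$. Summing $O(\log\Lambda)$ such terms proves the second claim. Finally, $a-\vartheta_1*a=G_1*\nabla a$ is bounded in weak $L^1(B_1)$ by the Calder\'on--Zygmund theorem, as in Allard's constancy lemma \cite{All}.
\end{proof}

We now fix
$$r=\Lambda^{-100},\qquad\|f\|_*^2=\int_{\{|z|\leq1\}}\eps^2q^2|f|^2.$$
Let $h_k=\vartheta_r*f_k$ for $k=1,2$, where $f_k\in L^2(\R^m)$ are supported in $B_{3L-1}$. If $|\varphi(y)|+|d\varphi(y)|\leq1$, then Lemma \ref{averages} gives
\begin{align}
\|h_1\|_*^2+\int\zeta^2|\partial_yu|^2|h_1|^2&\leq C\|f_1\|^2,\label{tilt}\\
\int\zeta^2|du|^2\varphi\la h_1,h_2\ra&=2A\int_{\R^m}\varphi\la h_1,h_2\ra+O(\log\Lambda)\|f_1\|\|f_2\|.\label{mass}
\end{align}
Here and below $\|\cdot\|$ is the $L^2$ norm. For \eqref{mass}, note that replacing $a$ by $\vartheta_{r/\Lambda}*a$ costs at most $C\|f_1\|\|f_2\|$, since $h_1$ and $h_2$ vary on the scale $r$.

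\section{A Weitzenb\"ock Formula for the Second Variation}\label{sec3}

Let $S=\C^{2^{m+1}}$, with anticommuting Hermitian involutions $\gamma_1,\dots,\gamma_n$ and $\hat\gamma_1,\dots,\hat\gamma_m$. The $\hat\gamma_k$ are not needed until Section \ref{sec5}. Orthonormalize the coordinate frame. For a one-form $\xi$ and a two-form $\omega$, put $\gamma(\xi)=\sum\xi_k\gamma_k$ and $\gamma(\omega)=\sum_{k<l}\omega_{kl}\gamma_k\gamma_l$. Let $\nabla$ be the spin connection on $S$-valued functions. The Dirac operator $\Dir=\sum\gamma_k\nabla_k$ is skew-adjoint, and $\Dir^2=-\nabla^*\nabla-\frac14Scal$ \cite{LM}.

We work with pairs $\Phi=(\phi,\lambda)$, where $\phi$ takes values in $\C^2\otimes S$ and $\lambda$ in $S$, with the norm
$$|\Phi|^2=|\phi|^2+\tfrac{\eps^2}{2}|\lambda|^2.$$
Let $\sigma\phi=i\phi^{\perp}$, a Hermitian involution of $\C^2$. For $\mu\in\R$ define
$$M_{\mu}\Phi=(u\lambda+\mu\sigma\phi,\ 2\eps^{-2}u\cdot\phi),\qquad\cD_{\mu}=\Dir-M_{\mu}.$$
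The matrix $M_{\mu}$ is Hermitian, with eigenvalues $0$ and $\pm(2\eps^{-2}|u|^2+\mu^2)^{1/2}$. It annihilates the vector
$$e_0=(\sigma u,-\mu).$$
Finally, set
$$q_{\mu}=q+\mu^2,\qquad N_{\mu}\psi=\gamma(du)\psi+\mu\,\sigma u\,\psi,$$
and let $Q^{\nabla}$ be the form $Q$ with $|\nabla\phi|^2$ in place of $|d\phi|^2$.

\begin{prop}\label{weitz}
For compactly supported $\Phi=(\phi,\lambda)$ and $\psi=-\lambda/q_{\mu}$,
\begin{multline*}
\|\cD_{\mu}\Phi\|^2+\int\big(2|\phi|^2-\tfrac14Scal\,|\Phi|^2\big)\\
=Q^{\nabla}(\phi)+\int\tfrac{\eps^2}{2}q_{\mu}^2|\nabla\psi|^2+q_{\mu}|\phi-N_{\mu}\psi|^2+2q_{\mu}|u|^2|\psi|^2.
\end{multline*}
\end{prop}

\begin{proof}
Since $\Dir$ is skew-adjoint and $M_{\mu}$ is Hermitian, the cross term in $\|\cD_{\mu}\Phi\|^2$ is $\la\Phi,[\Dir,M_{\mu}]\Phi\ra$. Thus
\begin{equation}\label{expand}
\|\cD_{\mu}\Phi\|^2=\|\Dir\Phi\|^2+\|M_{\mu}\Phi\|^2+2\re\int\la\phi,\gamma(du)\lambda\ra.
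\end{equation}
Expanding the first two terms, we find that $\|\cD_{\mu}\Phi\|^2-\frac14\int Scal\,|\Phi|^2$ equals
\begin{equation}\label{expand2}
\int|\nabla\phi|^2+2\eps^{-2}|u\cdot\phi|^2+\mu^2|\phi|^2+\tfrac{\eps^2}{2}|\nabla\lambda|^2+|u|^2|\lambda|^2+2\re\la\phi,N_{\mu}\lambda\ra.
\end{equation}
The cross term in $|N_{\mu}\psi|^2$ is $2\mu\re\la\gamma(j)\psi,i\psi\ra$, which vanishes because $\gamma(j)$ is Hermitian. Hence
$$|N_{\mu}\psi|^2=(|du|^2+\mu^2|u|^2)|\psi|^2.$$
On the other hand, \eqref{eqs} gives $-\frac{\eps^2}{2}\Delta q_{\mu}+|u|^2q_{\mu}=|du|^2+(\mu^2+2)|u|^2$. Substituting $\lambda=-q_{\mu}\psi$ and integrating by parts, we obtain
$$\int\tfrac{\eps^2}{2}|\nabla\lambda|^2+|u|^2|\lambda|^2=\int\tfrac{\eps^2}{2}q_{\mu}^2|\nabla\psi|^2+q_{\mu}|N_{\mu}\psi|^2+2q_{\mu}|u|^2|\psi|^2.$$
Insert this in \eqref{expand2} and complete the square in $\phi-N_{\mu}\psi$. The remaining coefficient of $|\phi|^2$ is $\mu^2-q_{\mu}=-w-2$, as claimed.
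\end{proof}

The constant $2$ in the definition of $q$ serves only to make $q$ positive. When $w>0$ and the metric is flat, the same proof without it gives the identity in the introduction.

Stability applies to the real components of $\phi$, so we must compare $Q^{\nabla}$ with $Q$.

\begin{lem}\label{twist}
If $u$ is stable, then $Q^{\nabla}(\phi)\geq-\|\phi\|^2$ for all compactly supported $\phi$, once $\eps$ is small.
\end{lem}

\begin{proof}
Write $Q$ also for the associated real bilinear form. If $\|f\|_{C^1}\leq\frac12$ and $\tilde f=\sqrt{1-f^2}$, then
$$Q(f\phi)+Q(\tilde f\phi)=Q(\phi)+\int(|df|^2+|d\tilde f|^2)|\phi|^2.$$
Since $Q\geq0$, it follows that $Q(f\phi)\leq C\|f\|_{C^1}^2(Q(\phi)+\|\phi\|^2)$ for every real function $f$.

The connection form of $\nabla$ is a finite sum of terms $f\,I\,dx^k$, where $\|f\|_{C^1}\leq\eps^{\delta}$ and $I$ is a constant matrix which is unitary and skew-Hermitian. A direct computation gives
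$$Q(\phi,x^kfI\phi)-Q(x^k\phi,fI\phi)=2\re\int f\la dx^k\cdot d\phi,I\phi\ra.$$
By the Cauchy--Schwarz inequality for $Q$, the left side is at most $CL\eps^{\delta}(Q(\phi)+\|\phi\|^2)$ in absolute value. These are the cross terms in $Q^{\nabla}(\phi)-Q(\phi)$, and the remaining term is nonnegative.
\end{proof}

Where $|u|\leq\frac12$ we have $q_{\mu}|\psi|^2\leq C\eps^2|\lambda|^2$. Proposition \ref{weitz} and Lemma \ref{twist} therefore give the following.

\begin{cor}\label{coercive}
If $u$ is stable, then for all $\mu\in\R$ and all compactly supported $\Phi$,
$$\int\eps^2q_{\mu}^2|\nabla\psi|^2+q_{\mu}|\phi-N_{\mu}\psi|^2+q_{\mu}|\psi|^2\leq C\big(\|\cD_{\mu}\Phi\|^2+\|\Phi\|^2\big).$$
\end{cor}

\section{A Poincar\'e Inequality Across the Tube}\label{sec4}

We say that a thin tube has \emph{property (P)} if there are $\delta>0$ and scales $\ell\in[8\rho,\eps^{\delta}]$ such that
\begin{equation}\tag{P}
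\inf_{c}\int_{B_{\ell}(x_0)}W|f-c|^2\leq\eps^{\delta}\int_{B_{2\ell}(x_0)}\big(\eps^2q^2|df|^2+q|f|^2\big)
\end{equation}
for all smooth $f$ and all $x_0\in B_{3L}\times\{0\}$. We have no useful lower bound for $q$ inside the tube. The next proof replaces it by the stress tensor, which connects every part of the vortex set to the exterior.

\begin{prop}\label{poinc}
A thin tube with $\alpha>1/2$ and $\kappa\neq0$ has property (P).
\end{prop}

\begin{proof}
Let $\delta_1=(2\alpha-1)/4$ and $\ell=\rho\eps^{-\delta_1}$, so that $\ell^2/\eps=\eps^{2\delta_1}$. Normalize $f$ so that the integral on the right of (P) equals $\ell^m$. All integrals below are over $B_{2\ell}(x_0)$ unless indicated otherwise. By Cauchy--Schwarz,
\begin{equation}\label{l1grad}
\ell\int q|df|\leq C\eps^{2\delta_1}\ell^m.
\end{equation}
On $\mathcal A=B_{2\ell}(x_0)\cap\{|z|\geq\rho\}$, (T3) gives $q\geq|du|^2\geq\ell^{-2}/C$. Let $c$ be the mean of $f$ on $\mathcal A$, and put $h=|f-c|$. Then $|c|\leq C$, and so
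\begin{equation}\label{crude}
\int qh+\int qh^2\leq C\Lambda\ell^m.
\end{equation}
The usual Poincar\'e inequality on $\mathcal A$, whose constant is uniform in $\rho/\ell$, gives
$$\int_{\mathcal A}h\leq C\ell^3\int q|df|\leq C\eps^{2\delta_1}\ell^{m+2}.$$

\emph{An $L^1$ bound.} Apply \eqref{stat} with $X=h\varphi z$, where $\varphi$ is a cutoff equal to $1$ on $B_{\ell}(x_0)$ and supported in $B_{2\ell}(x_0)$. Differentiating $z$ gives $h\varphi(|\partial_yu|^2+2W)$. Hence
$$\int_{B_{\ell}(x_0)}Wh\leq C\ell\int q|df|+C\int\frac{|z|}{\ell}eh+\eps^{\delta}\int eh.$$
In the middle term, use $|z|/\ell\leq\eps^{\delta_1}$ outside $\mathcal A$, and $|z|e\leq C/\rho$ on $\mathcal A$. The preceding estimates then give
\begin{equation}\label{l1}
\int_{B_{\ell}(x_0)}Wh\leq\eps^{\delta_2}\ell^m
\end{equation}
for some $\delta_2\in(0,\delta_1)$.

\emph{A pointwise bound.} Fix $x\in B_{\ell}(x_0)$ and let $I(s)=\int_{B_s(x)}eh$. Test $\dv T=0$ with $h$ times the radial field $\frac12\nabla dist(x,\cdot)^2$ on $B_s(x)$. Since $tr\,T=me+2W$, we obtain
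$$sI'(s)\geq(m-Cs)I(s)-Cs\int_{B_s(x)}q|df|.$$
Integrating from $\eps$ to $\ell$ and using \eqref{crude},
$$\eps^{-m}I(\eps)\leq C\Lambda+CK(x),\qquad K(x)=\int_{\eps}^{\ell}s^{-m}\int_{B_s(x)}q|df|\,ds.$$
By Cauchy--Schwarz,
$$K(x)^2\leq C\eps^{-2}\ell^2\int_{\eps}^{\ell}s^{1-m}\int_{B_s(x)}\eps^2q^2|df|^2\,ds.$$
Fubini's theorem and (T2) now give
\begin{equation}\label{kbound}
\int_{B_{\ell}(x_0)}WK^2\leq C\Lambda\eps^{4\delta_1}\ell^m.
\end{equation}

\emph{Interpolation.} Put $\delta_3=\delta_2/4$ and $\mathcal V=B_{\ell}(x_0)\cap\{1-|u|^2\geq\eps^{\delta_3}\}$. Off $\mathcal V$ we have $W\leq C\eps^{\delta_3}q$, and this region is handled by \eqref{crude}. For $x\in\mathcal V$, let $\bar h(x)$ be the mean of $h$ on $B_{\eps}(x)$. By \eqref{qbounds}, $W$ is comparable to $W(x)$ on that ball. Therefore
$$\bar h\leq C\eps^{-2\delta_3}(\Lambda+K)\ \text{ on }\mathcal V,\qquad\int_{\mathcal V}W|h-\bar h|^2\leq C\eps^2\ell^m.$$
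Write $h^2\leq h\bar h+h|h-\bar h|$ and use \eqref{crude}, \eqref{l1} and \eqref{kbound}. This gives
$$\int_{\mathcal V}Wh^2\leq C\Lambda\eps^{-2\delta_3}\big(\eps^{\delta_2}+\eps^{2\delta_1}+\eps\big)\ell^m,$$
which proves (P).
\end{proof}

Property (P) allows us to replace a function by one that depends only on $y$.

\begin{lem}\label{reduce}
Assume (P) and $\kappa\neq0$. Let $\psi$ be supported in $\{|y|\leq2L\}$, with
$$\int_{\{|z|\leq1\}}\eps^2q^2|d\psi|^2+q|\psi|^2\leq C.$$
Then there is a function $f(y)$, supported in $B_{2L+1}$, such that
$$\|f\|_{H^1}^2\leq C\Lambda,\qquad\|f\|^2\leq C\Lambda\|\psi\|_*^2,\qquad\|\psi-\vartheta_r*f\|_*\leq\Lambda^{-90}.$$
\end{lem}

\begin{proof}
Let $f=\vartheta_{\ell/4}*\frac{1}{2\pi\kappa}\int\psi\,\Omega_{12}\,dz$. Since $\Omega$ is closed, the $y$-derivatives of $\int\psi\,\Omega_{12}\,dz$ are bounded by $C\int|d\psi||\Omega|\,dz$. By \eqref{omega}, (T2) and Cauchy--Schwarz,
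\begin{equation}\label{dfbound}
|df(y)|^2\leq C\Lambda\ell^{-m}\int_{B_{\ell}(y)\times D_{\rho}}W|d\psi|^2.
\end{equation}
The same bound holds for $|f|^2$ with $\psi$ in place of $d\psi$. This proves the first two estimates.

Let $c$ be the constant given by (P) for $\psi$ at $x_0=(y_0,0)$. On $B_{\ell/4}(y_0)$ we have, in the same way,
$$|f-c|^2\leq C\Lambda\ell^{-m}\int_{B_{\ell}(x_0)}W|\psi-c|^2.$$
Summing over a covering of bounded overlap gives $\int_{\{|z|\leq\ell/4\}}W|\psi-f|^2\leq\eps^{\delta}$. Recall that $\eps^2q^2\leq8W+8\eps^2$, and that $\eps^2q\leq\eps^{\delta}$ for $|z|\geq\ell/4$ by (T3). Hence $\|\psi-f\|_*\leq\eps^{\delta}$. Finally, \eqref{dfbound} shows that every translate of $df$ has $\|\cdot\|_*$ norm at most $C\Lambda$, so $\|f-\vartheta_r*f\|_*\leq Cr\Lambda$.
\end{proof}

\section{Spectral Flow and the Degree of a Stable Tube}\label{sec5}

The goal of this section is the following statement.

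\begin{thm}\label{degree}
A stable thin tube with property (P) has $|\kappa|\leq1$.
\end{thm}

\subsection{The Operators and Their Spectral Flow}
Regard $D_4$ as a subset of the torus $T^2=\R^2/(10\mathbb Z)^2$. We extend the data to $\R^m\times T^2$, changing nothing on $B_{3L}\times D_2$.

After a constant rotation of $u$, (T3) gives $u=|u|e^{i(\kappa\theta+h)}$ for $|z|\geq1$, with $h$ small in $C^1$. Using a cutoff, replace $|u|$ by $1$ and $h$ by $0$ for $|z|\geq3$. Glue the trivial line bundles over $D_4$ and $T^2\setminus D_3$ by $e^{i\kappa\theta}$, and fix a unitary connection on the resulting bundle $\mathcal L$ which is trivial on $D_2$. Then $u$ extends to a section of $\mathcal L$ over $B_{4L}\times T^2$. For $|z|\geq1$ it satisfies $|\nabla u|\leq C$ and $|1-|u|^2|+|d|u||\leq C\eps\Lambda$. With further cutoffs, extend $u$ by zero for large $|y|$, and extend $g$ by the flat metric.

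The operator $\cD_{\mu}$ is now defined on $\R^m\times T^2$, with $\phi$ a section of $(\mathcal L\otimes_{\R}\C)\otimes S$. The $\pm1$ eigenbundles of $\sigma$ are $\mathcal L$ and its dual, in some order. Put
$$Y=i\sum y_k\hat\gamma_k,\qquad\cB=\Dir+Y,\qquad J=i\gamma_{n-1}\gamma_n,\qquad\Gamma=J\prod_{k=1}^m(i\gamma_k\hat\gamma_k).$$
The Hermitian involution $\Gamma$ anticommutes with every $\gamma_k$ and $\hat\gamma_k$. The operator $\cB$ is skew-adjoint. The anticommutator of $\Dir$ and $Y$ is bounded, and $M_{\mu}Y$ is skew-Hermitian, so
\begin{equation}\label{confine}
\|(\cD_{\mu}+Y)\Phi\|^2\geq\|\cD_{\mu}\Phi\|^2+\|y\Phi\|^2-C\|\Phi\|^2,
\end{equation}
with $C$ independent of $\mu$. Likewise $\|\cB\Phi\|^2\geq\|\nabla\Phi\|^2+\|y\Phi\|^2-C\|\Phi\|^2$. Hence
$$H_{\mu}=\Gamma(\cD_{\mu}+Y-1)$$
is a family of self-adjoint operators with compact resolvent and a common domain.

We also need the oscillator $\cB_0=\sum_{k\leq m}\gamma_k\partial_k+Y$ on $\R^m$. Since
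$$-\cB_0^2=-\Delta+|y|^2-\sum i\gamma_k\hat\gamma_k,$$
its kernel is $e^{-|y|^2/2}S_0$, where $S_0$ is the two-dimensional space on which every $i\gamma_k\hat\gamma_k$ equals $1$. On the orthogonal complement of the kernel, $-\cB_0^2\geq2$. The involution $J$ commutes with $\cB_0$. It agrees with $\Gamma$ on $S_0$, where it has simple eigenvalues $\pm1$.

\begin{prop}\label{flow}
For $\mu_0$ sufficiently large (depending on $\eps$), the operators $H_{\pm\mu_0}$ are invertible, and the spectral flow of $H_{\mu}$ over $[-\mu_0,\mu_0]$ is $\pm2\kappa$.
\end{prop}

\begin{proof}
Replace $u$ by $su$ in $M_{\mu}$, for $s\in[0,1]$. If $\Phi$ lies in the kernel at $\mu=\pm\mu_0$, then skew-adjointness of $\cB$ gives $(\mu_0-1)\|\phi\|\leq C\|\lambda\|$ and $\|\lambda\|\leq C\eps^{-2}\|\phi\|$. So the endpoints are invertible for all $s$ when $\mu_0$ is large. By homotopy invariance of the spectral flow \cite{APS}, we may take $s=0$.

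The operator then splits. The block $\Gamma(\cB-1)$ acting on $\lambda$ is invertible. Where $\sigma=\pm1$, the block is $\Gamma(\cB\mp\mu-1)$, whose square is $-\cB^2+(\mu\pm1)^2$. Eigenvalues cross zero only on $\ker\cB$, so this block contributes $\mp\,tr(\Gamma|\ker\cB)$.

This trace is a Fredholm index, so we may compute it in the flat metric. There $\cB$ is the sum of $\cB_0$ and the twisted Dirac operator of $T^2$, and these two anticommute. The trace is therefore the index of the latter operator. By Riemann--Roch, this is the degree of the twisting bundle, up to a universal sign. The two bundles have opposite degrees $\pm\kappa$, so their contributions add.
\end{proof}

\subsection{The Low Eigenfunctions}
We now show that, for a stable tube, the small eigenvalues of $H_{\mu}$ are those of a single sheet.

\begin{prop}\label{low}
Assume that $u$ is stable, has property (P), and has $\kappa\neq0$. Let
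$$H_{\mu}\Phi=\nu\Phi,\qquad\|\Phi\|=1,\qquad|\nu|\leq\tfrac12,$$
and put $t=\pi\kappa\mu/A$. Then $\nu+t=\pm1+o(1)$. Any two such eigenfunctions with the same $\mu$ satisfy $|\la\Phi,\Phi'\ra|=1+o(1)$. The errors are uniform in $\mu$, $\nu$ and $\Phi$.
\end{prop}

\begin{proof}
We call a quantity \emph{negligible} if it is $O(\Lambda^{-10})$ in the indicated norm. Write $\zeta_r(z)=\zeta(z/r)$. By the Sobolev inequality in $z$, a function $h$ supported in $\{|z|\leq r\}$ satisfies $\|h\|_{H^{-1}}\leq Cr^{1/2}\|h\|$. In particular:
\begin{equation}\label{thin}
\text{if $spt(h)\subset\{|z|\leq r\}$ and $\|h\|\leq\Lambda^{5}$, then $h$ is negligible in $H^{-1}$.}
\end{equation}

\smallskip
\emph{Step 1: A priori bounds.}
By \eqref{confine}, $\|\cD_{\mu}\Phi\|+\|y\Phi\|\leq C$. Multiply $\Phi$ by a cutoff in $y$, equal to $1$ on $B_L$ and supported in $B_{2L}$. This changes $\Phi$ by $O(1/L)$ in $L^2$, and now
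\begin{equation}\label{modeeq}
(\cB-M_{\mu}-1-\nu\Gamma)\Phi=F,\qquad\|F\|\leq CL^{-2}.
\end{equation}
Let $\psi=-\lambda/q_{\mu}$ and $\eta=\phi-N_{\mu}\psi$. Corollary \ref{coercive}, applied after a cutoff in $z$, gives
\begin{equation}\label{apriori}
\int_{\{|z|\leq3/2\}}\eps^2q_{\mu}^2|\nabla\psi|^2+q_{\mu}|\eta|^2+q_{\mu}|\psi|^2\leq C.
\end{equation}
Let $f$ and $\bar\psi=\vartheta_r*f$ be given by Lemma \ref{reduce}. Since $\|f-\bar\psi\|$ is negligible, \eqref{tilt} shows that $\|\psi\|_*\leq C\|\bar\psi\|$ up to a negligible error.

If $|\mu|\geq\eps^{-2/3}$, then \eqref{apriori} and \eqref{trace} give
\begin{equation}\label{largemu}
\|\sqrt q\,\psi\|_{L^2(|z|\leq1)}\leq C\Lambda\big(|\mu|^{-1}+\eps^{-1}\mu^{-2}\big).
\end{equation}
Using \eqref{apriori} directly for the other values of $\mu$, we have in all cases
\begin{equation}\label{allmu}
\|\eps\mu\sqrt q\,\psi\|_{L^2(|z|\leq1)}\leq\eps^{1/4}.
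\end{equation}

\smallskip
\emph{Step 2: The massive components.}
Put $k^2=1+\eps^2\mu^2/2$, so that $|e_0|^2=k^2-\eps^2w$. Define the spinor field $\chi$ and the matrix $\Pi$ by
$$\chi=e_0^*\Phi=-i\,u^{\perp}\cdot\phi-\tfrac{\eps^2}{2}\mu\lambda,\qquad\Pi\Phi=k^{-2}e_0\chi.$$
We claim that, up to a negligible error,
\begin{equation}\label{massive}
\|\Phi-\Pi\Phi\|\leq C\|\bar\psi\|.
\end{equation}

Consider first the region $|z|\geq r/4$, where $|u|$ is close to $1$ and $|\nabla u|\leq C/r$. The last integrand in \eqref{expand} vanishes on multiples of $e_0$, again because $\gamma(j)$ is Hermitian. The nonzero eigenvalues of $M_{\mu}$ have modulus at least $1/\eps$ here. So that integrand is bounded by $C|\nabla u||\Phi||M_{\mu}\Phi|$. Applying \eqref{expand} to a cutoff of $\Phi$ gives $\|M_{\mu}\Phi\|_{L^2(|z|\geq r/2)}\leq C/r$. Consequently
\begin{equation}\label{outside}
\|u\cdot\phi\|_{L^2(|z|\geq r/2)}+\|\Phi-\Pi\Phi\|_{L^2(|z|\geq r/2)}\leq C\eps/r.
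\end{equation}

For $|z|\leq r$, put $\phi_1=\gamma(du)\psi+\eta$ and $s=u^{\perp}\cdot\phi_1$. Since $\phi_1=u(u\cdot\phi)+u^{\perp}s+\eps^2w\phi_1$, we have
$$\Phi=(\mu\psi-is)e_0+\big(u(u\cdot\phi)+\eps^2w\phi_1,\ -q\psi-i\mu s\big).$$
Also $(1-\Pi)e_0=\eps^2wk^{-2}e_0$ and $\eps^2|w|\leq C\eps\sqrt q$. It follows that
$$|\Phi-\Pi\Phi|\leq C\big(\eps q|\psi|+\eps|\mu|\sqrt q|\psi|+\eps\sqrt{q_{\mu}}|\eta|+|u\cdot\phi|\big).$$
The second component of $\cD_{\mu}\Phi$, together with \eqref{qbounds}, gives
$$|u\cdot\phi|\leq C\big(\eps q|\psi|+\eps^2q_{\mu}|\nabla\psi|+\eps|\cD_{\mu}\Phi|\big).$$
Now \eqref{massive} follows from Step 1.

\smallskip
\emph{Step 3: The massless component.}
Since $e_0^*M_{\mu}=0$, equation \eqref{modeeq} implies
\begin{equation}\label{chieq}
(\cB-1-\nu\Gamma)\chi=e_0^*F+\cS,\qquad\cS=-i\,\gamma(\nabla u^{\perp})\cdot\phi.
\end{equation}
For $|z|\geq r/2$ we have $|\cS|\leq C|\nabla u||u\cdot\phi|+C|d|u|||\phi|$, which is negligible in $L^2$ by \eqref{outside}. For $|z|\leq r$, substituting $\phi=N_{\mu}\psi+\eta$ gives
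$$\cS=-i\gamma(dj)\psi+\tfrac{\mu}{2}\gamma(d|u|^2)\psi-i\gamma(du^{\perp})\cdot\eta.$$
Multiply by $\zeta_r$ and consider the three terms in turn.
\begin{itemize}
\item The last term is bounded in $L^2$ by \eqref{apriori}, so \eqref{thin} applies.
\item The middle term is $-\frac12\mu\eps^2[\Dir(w\zeta_r\psi)-w\Dir(\zeta_r\psi)]$. By \eqref{allmu}, $\mu\eps^2w\psi$ has norm $O(\eps^{1/4})$. By \eqref{apriori}, $\mu\eps^2w\nabla\psi$ is bounded in $L^2$. So this term is negligible in $H^{-1}$.
\item In the first term, replacing $\psi$ by $\bar\psi$ costs at most $C\Lambda\|\psi-\bar\psi\|_*$ in $H^{-1}$, by \eqref{jbounds} and \eqref{trace}.
\end{itemize}
Now define
$$\chi_0=-i\zeta_r\gamma(j)\bar\psi,\qquad\Xi=\gamma(d\zeta_r)\gamma(j)\bar\psi.$$
Both $\chi_0$ and $\zeta_r|j||\nabla\bar\psi|$ have $L^2$ norm at most $C\Lambda$. Using $\dv j=0$ and \eqref{thin}, we conclude that
\begin{equation}\label{source}
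\cS=\Dir\chi_0+i\Xi+(\text{negligible in }H^{-1}).
\end{equation}
By (T3), $|\Xi|\leq Cr^{-2}|\bar\psi|$. The mean of a function over $D_r$ is bounded by $C\sqrt{\log(1/r)}$ times its $H^1(T^2)$ norm. Thus $\|\Xi\|_{H^{-1}}\leq C\sqrt{\log\Lambda}\,\|\bar\psi\|$.

Since $\cB$ is skew-adjoint and $|\nu|\leq\frac12$, the adjoint of $\cB-1-\nu\Gamma$ has a bounded inverse from $L^2$ to $H^1$. So $\cB-1-\nu\Gamma$ has a bounded inverse from $H^{-1}$ to $L^2$. Applying it to \eqref{chieq}, and using \eqref{thin} for $(Y-1-\nu\Gamma)\chi_0$, we get
\begin{equation}\label{chiest}
\|\chi-\chi_0\|\leq CkL^{-2}+C\sqrt{\log\Lambda}\,\|\bar\psi\|.
\end{equation}

If $|\mu|\geq\eps^{-2/3}$, then $\bar\psi$ is negligible by \eqref{largemu} and Lemma \ref{reduce}. In that case \eqref{massive} and \eqref{chiest} give $\|\Phi\|=o(1)$, a contradiction. Hence $|\mu|\leq\eps^{-2/3}$ and $k=1+O(\eps^{2/3})$.

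By \eqref{jbounds}, $e_0\chi_0$ differs from $(\zeta_r\gamma(du)\bar\psi,0)$ by $O(\|\bar\psi\|)$ and a negligible term. By (T3), replacing $\zeta_r$ by $\zeta$ costs $O(\sqrt{\log\Lambda}\,\|\bar\psi\|)$. On the other hand, \eqref{mass} shows that $\|\zeta\gamma(du)\bar\psi\|^2=(2A+o(\Lambda))\|\bar\psi\|^2+o(1)$, and $A$ is comparable to $\Lambda$. Therefore $\Psi=\sqrt{2A}\,\bar\psi$ satisfies
\begin{equation}\label{profile}
\|\Psi\|=1+o(1),\qquad\|\Phi-(\zeta\gamma(du)\bar\psi,0)\|\leq CL^{-2}.
\end{equation}

\smallskip
\emph{Step 4: The equation for $\Psi$.}
Let $v_0\in H^1(\R^m;S)$ be supported in $B_{3L-1}$, with $\|v_0\|_{H^1}\leq1$. Put $v=\vartheta_r*v_0$ and
$$\Phi_v=(\zeta\gamma(du)v,\ \zeta wv).$$
Then $\|\Phi_v\|\leq C\sqrt{\Lambda}$. By \eqref{eqs},
$$-\cD_0^*\Phi_v=(\Dir+M_0)\Phi_v=\Big(\sum_l\gamma_l\gamma(du)\nabla_l(\zeta v),\ w\Dir(\zeta v)\Big).$$
This equals $(\zeta\sum_{l\leq m}\gamma_l\gamma(du)\partial_lv,\,0)$ up to a term bounded in $L^2$.

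We pair \eqref{modeeq} with $\Phi_v$, using \eqref{profile}, \eqref{tilt} and \eqref{mass}. For $l\leq m$, we have
$$\gamma(du)\cdot\gamma_l\gamma(du)=-|du|^2\gamma_l+O(|\partial_yu||du|+\eps^{\delta}|du|^2).$$
Also, $Y$ and $\Gamma$ anticommute with $\gamma(du)$, and $|Y|\leq CL$ on the supports. The terms not involving $\mu$ therefore contribute
$$-2A\la(\cB_0+1-\nu\Gamma)\bar\psi,v\ra+o(\sqrt{\Lambda}).$$

The remaining term is $-\mu\la\sigma\phi,\zeta\gamma(du)v\ra=-\mu\la\cS,\zeta v\ra$, which we evaluate by \eqref{source}. Since $v$ is independent of $z$, we have $|\la\chi_0,\Dir(\zeta v)\ra|\leq Cr\|\chi_0\|$. By (T3), $\int i\Xi\,dz=-2\pi\kappa J\bar\psi+O(\eps^{\delta}|\bar\psi|)$. So this term equals $2\pi\kappa\mu\la J\bar\psi,v\ra+O(|\mu|\Lambda^{-10})$.

Now divide by $\sqrt{2A}$. Since $\|v-v_0\|\leq Cr$ and $\|\Psi\|_{H^1}\leq C\Lambda$, we may replace $v$ by $v_0$. We obtain
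$$\|(\cB_0+1-\nu\Gamma-tJ)\Psi\|_{H^{-1}}\leq o(1)+C|t|\Lambda^{-9}.$$
Testing against $J\Psi$ gives $|t|\leq C\Lambda$. Hence the right side is $o(1)$.

\smallskip
\emph{Step 5: Conclusion.}
On each eigenspace of $J$, the operator $1-tJ$ is a real scalar. For $v\perp\ker\cB_0$ it follows that
$$\|(-\cB_0+1-\nu\Gamma-tJ)v\|\geq\tfrac12\|\cB_0v\|\geq\|v\|_{H^1}/C.$$
By duality, $\Psi$ is within $o(1)$ of $\ker\cB_0$ in $L^2$. On that kernel the operator in Step 4 is $1-(\nu+t)J$. So $\nu+t=\pm1+o(1)$, and $\Psi$ is within $o(1)$ of the line $\ker\cB_0\cap\{J=\pm1\}$. As $|\nu|\leq\frac12$, the sign is that of $t$. Finally, \eqref{profile} and \eqref{mass} give $\la\Phi,\Phi'\ra=\la\Psi,\Psi'\ra+o(1)$, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degree}]
We may assume that $\kappa\neq0$, and that $\eps$ is small. By Proposition \ref{low}, $H_{\mu}$ is invertible outside the two intervals $|t\mp1|\leq\frac14$. On each of these intervals, $H_{\mu}$ has at most one eigenvalue in $[-\frac12,\frac12]$, counted with multiplicity, and no eigenvalue equal to $\pm\frac12$. So the spectral flow across each interval is $0$ or $\pm1$. By Proposition \ref{flow}, $2|\kappa|\leq2$.
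\end{proof}

\section{Multiplicity One for the Concentration Varifold}\label{sec6}

\subsection{From the Degree to the Density}
A tube of degree one could still contain vortices of both signs, and so carry extra energy. We rule this out by the slicing strategy of \cite{PS}. Stability is not needed here.

\begin{prop}\label{density}
A thin tube with $|\kappa|\leq1$ satisfies $A\leq\pi\kappa^2\Lambda+o(\Lambda)$.
\end{prop}

\begin{proof}
Use the fundamental solution of the Euclidean Laplacian, cut off to $B_{1/2}$, to form a Hodge decomposition
$$\tilde j=\mathcal K*\Omega+R\quad\text{on }B_1\times D_1.$$
Here $R$ is the sum of an exact part and a smoothing of $\tilde j$. The Euclidean divergence of $\tilde j$ is the divergence of $\tilde j-j+O(\eps^{\delta}|j|)$, which is bounded in $L^2$ by \eqref{omega} and Lemma \ref{averages}. Also $\tilde j$ is bounded in $L^1$ by (T2) and (T3). So $\|R\|\leq C$.

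By Lemma \ref{averages}, Chebyshev's inequality and the maximal inequality, we can choose $y\in B_1$ such that $\|R(y,\cdot)\|\leq C$ and
\begin{equation}\label{goodslice}
a(y)=A+o(\Lambda),\qquad b(y)\leq\tfrac54\pi|\kappa|+\tfrac1{10},\qquad\int_{B_s(y)}b\leq Cs^m\ \text{ for }s\leq1.
\end{equation}

\emph{The slice.} Consider the components of $\{|u(y,\cdot)|<c\}$, for a regular value $c\in[0.9,0.91]$, and let $\kappa_l$ be their degrees. Each has diameter $O(\eps)$, because $b(y)\leq C$ and $|du|\leq C/\eps$. On each, (T2) gives
$$(1-|u|^2)|\det D_zu|\leq(1+o(1))\,2W.$$
The integral of $1-|p|^2$ over the disk $\{|p|<0.9\}$ exceeds $1.51$. By the area formula, $1.5\sum|\kappa_l|\leq b(y)$. Since $\sum\kappa_l=\kappa$, \eqref{goodslice} forces $\sum|\kappa_l|=|\kappa|$. Let $z_0$ lie in the component of nonzero degree, if there is one, and put
$$\Omega^0=2\pi\kappa\,\delta_{z_0}\,dz^1\wedge dz^2.$$

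\emph{Intermediate scales.} Fix $\tau\in(0,1)$. Rescale by any sequence of radii $s\in[\eps^{1-\tau},\frac14]$ about any points of $\{y\}\times D_1$. Proposition \ref{known}(a) applies to the rescaled solutions on the ball of radius $3$. By \eqref{goodslice}, their integrals of $|\partial_yu|^2$ are bounded. So, by \eqref{stat}, the limit measure is invariant under translations in $y$. Hence the rescaled sets $\{|u|\leq0.91\}$ converge to a locally finite union of planes $\{z=const\}$.

The rescaled forms $\Omega$ are closed and have bounded mass, by \eqref{goodslice}. By the constancy theorem \cite{Simon}, their limit is a constant multiple of $dz^1\wedge dz^2$ on each of these planes. The multiple is $2\pi$ times the degree of $u$ about the plane, and this can be computed in the slice through $y$. Thus the rescalings of $\Omega-\Omega^0$ tend weakly to zero.

\emph{Summation.} Split $\mathcal K=\sum\mathcal K_s$ into smooth dyadic pieces at scales $2\eps\leq s\leq\frac14$, together with a last piece supported at scale $s\approx\eps$. Let $j_s$ be the restriction of $\mathcal K_s*(\Omega-\Omega^0)$ to $\{y\}\times D_1$, omitting $\Omega^0$ for the last piece. By \eqref{goodslice} and \eqref{omega},
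$$\|j_s\|_{L^1}\leq Cs,\qquad\|j_s\|_{L^{\infty}}\leq C/s.$$
By the previous step, $\|j_s\|_{L^{\infty}}=o(1/s)$ uniformly for $s\geq\eps^{1-\tau}$. Therefore
$$\Big\|\sum j_s\Big\|^2\leq2\sum_{s\leq s'}\|j_s\|_{L^1}\|j_{s'}\|_{L^{\infty}}\leq C\tau\Lambda+o(\Lambda).$$
The sum of the smooth pieces $\mathcal K_s*\Omega^0$ is $\kappa\,d\arg(z-z_0)$, truncated at scale $\eps$, plus a bounded form. Its squared $L^2$ norm on the slice is $2\pi\kappa^2\Lambda+o(\Lambda)$. Since $\tau$ is arbitrary, \eqref{omega} and \eqref{goodslice} give the claim.
\end{proof}

\subsection{Proof of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}
We prove Theorems \ref{thm1} and \ref{thm2} together. We may assume that $\alpha<1$. By Proposition \ref{known}(a) and the constancy theorem, the restriction of $V$ to $U$ is $\Sigma$ with a constant multiplicity $\Theta$, and either $\Theta=0$ or $\Theta\geq1$.

Let $I$ bound the Morse indices. Among $I+1$ disjoint balls centered on $\Sigma$, each $u_i$ is stable in at least one. Passing to a subsequence, we may assume that all the $u_i$ are stable in a fixed ball $B$. By Lemma \ref{far} below, we may also assume that $\kappa_i=\kappa$ is constant.

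Fix a small $\tau>0$. Take Fermi coordinates for $\Sigma_i$ centered at arbitrary points $x_i\in\Sigma_i\cap\frac12B$, and dilate by $\eps^{-\tau}$. By Proposition \ref{known}(b) and Lemma \ref{far}, the result is a stable thin tube. Its parameter is $\eps^{1-\tau}$, its radius is $\eps^{\alpha-2\tau}$, and so its exponent is $(\alpha-2\tau)/(1-\tau)$.

Suppose $\kappa\neq0$, and let $\tau$ be small enough. Under the hypotheses of Theorem \ref{thm1}, this tube has property (P) by Proposition \ref{poinc}. Under those of Theorem \ref{thm2}, it has property (P) by \eqref{conn}, since the dilation changes the constant by at most $\eps^{-2\tau}$. In either case, Theorem \ref{degree} gives $|\kappa|\leq1$.

Proposition \ref{density} now applies, uniformly in the choice of $x_i$. Over $\Sigma_i\cap\frac12B$, the energy in $\{|z|\leq\eps^{\tau}/2\}$ is therefore at most $(\pi\kappa^2+o(1))\Lambda$ per unit area. By Lemma \ref{far}, the energy in $\{\eps^{\tau}/2\leq|z|\leq s\}$ is at most $C(\tau+s^2)\Lambda+o(\Lambda)$ per unit area, with $C$ independent of $\tau$ and $s$. Letting $s\to0$ and $\tau\to0$ gives $\Theta\leq\kappa^2\leq1$. Hence $\Theta\in\{0,1\}$. The argument applies to every subsequence, so $|\kappa_i|\leq1$ for all large $i$. This proves both theorems.

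For Theorem \ref{thm3}, consider $u_R(x)=u(Rx)$ on $B_2$, with $\eps=1/R\to0$. These maps satisfy \eqref{growth} and have bounded index. Their vortex sets lie within $C\eps^{1-\beta}$ of the plane $\{z=0\}$. So Theorem \ref{thm1} applies with any $\alpha\in(\frac12,1-\beta)$. \qed

\section{Appendix}

\subsection{Estimates Away From the Tube}
The estimates below are variants of standard ones; compare \cite{BBO,BOS,PS}. We include the proof because we need a polynomial rate.

Let $u$ satisfy \eqref{growth} and \eqref{rate} with $\alpha<1$, and put $\rho=\eps^{\alpha}$. Let $(y,z)$ be Fermi coordinates for $\Sigma_i$, centered in a fixed compact subset of $U$ and chosen so that $g$ is Euclidean at the origin. After a fixed dilation, we may assume that they are defined for $|y|,|z|\leq3$. This changes $\eps$ and $\rho$ only by constant factors.

\begin{lem}\label{far}
The degree $\kappa$ is bounded. For $|y|\leq1$ and $8\rho\leq|z|\leq1$, we have $|w|\leq C\Lambda/|z|^2$ and
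$$|du-\kappa u^{\perp}d\theta|\leq C\Big(\sqrt{\Lambda}+\big|\log|z|\big|+\frac{\Lambda^{3/2}\rho}{|z|^2}+\frac{\Lambda^{3/2}\eps}{\rho|z|}\Big).$$
\end{lem}

\begin{proof}
Here we put $q=w+C+1$, with $C$ from Proposition \ref{known}(b). The bound $|dq|\leq Cq/\eps$ holds as before.

Take a point with $|z|\geq2\rho$, and rescale the ball of radius $|z|/3$ about it to unit size. The new parameter $\tilde\eps$ is $O(\eps^{1-\alpha})$, and the energy is $O(\Lambda)=O(|\log\tilde\eps|)$. By Proposition \ref{known}(a), $|u|\to1$ uniformly on smaller balls. Write $u=|u|e^{i\varphi}$, so that $\dv(|u|^2d\varphi)=0$. By Meyers' estimate \cite{Mey}, $\|d\varphi\|_{L^p}\leq C\sqrt{\Lambda}$ on a smaller ball, for any fixed $p>3n$.

Since $|d|u||^2\leq C\tilde\eps^2q^2=o(q)$, the last equation in \eqref{eqs} gives
\begin{equation}\label{screen}
-\tilde\eps^2\Delta q+q\leq C|d\varphi|^2+C.
\end{equation}
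So $\|q\|_{L^{p/2}}\leq C\Lambda$ on a smaller ball. Then $\Delta\varphi=-d\log|u|^2\cdot d\varphi$ is $O(\tilde\eps\Lambda^{3/2})$ in $L^{p/3}$. Hence $|d\varphi|\leq C\sqrt{\Lambda}$ near the center, and \eqref{screen} gives $q\leq C\Lambda$ there. Scaling back, for $|z|\geq2\rho$ we have
$$q\leq\frac{C\Lambda}{|z|^2},\qquad|d\varphi|\leq\frac{C\sqrt{\Lambda}}{|z|},\qquad|d|u||\leq\frac{C\eps\Lambda}{|z|^2},\qquad|\Delta\varphi|\leq\frac{C\eps\Lambda^{3/2}}{|z|^3}.$$
The energy in this region is at least $\kappa^2\Lambda/C$, so $\kappa$ is bounded.

Write $\varphi=\kappa\theta+h$. Using a cutoff on $\{2\rho\leq|z|\leq3\rho\}$, interpolate between $h$ and its value $h(y,2\rho,0)$. This gives a function $\tilde h$, equal to $h$ for $|z|\geq3\rho$, with $|d\tilde h|\leq C\sqrt{\Lambda}/\max\{|z|,\rho\}$. Put $G=j-\kappa\,d\theta-d\tilde h$. Since $\dv j=0$,
$$\Delta\tilde h=-\dv G-\kappa\dv(d\theta),$$
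and $\dv(d\theta)=O(1/|z|)$ in Fermi coordinates.

For $|z|\geq3\rho$ we have $G=(|u|^2-1)d\varphi$. Split $G=G_1+G_2$ by a cutoff, with $G_1$ supported in $\{|z|\leq4\rho\}$ and $G_2$ in $\{|z|\geq3\rho\}$. Then $|\dv G_2|\leq C\eps\Lambda^{3/2}/|z|^3$. By the energy bound and Cauchy--Schwarz, $\int_{B_s(x)}|G_1|\leq C\sqrt{\Lambda}\,\rho s^m$ for $s\geq\rho$. For $|z|\geq8\rho$, the Green representation gives
\begin{multline*}
|dh(x)|\leq C\|d\tilde h\|_{L^1}+C\int|x-x'|^{-n}|G_1|\,dx'\\
+C\int|x-x'|^{1-n}\big(|\dv G_2|+|z'|^{-1}\big)\,dx'.
\end{multline*}
The first term is $O(\sqrt{\Lambda})$. A dyadic sum shows that the second is $O(\sqrt{\Lambda}\,\rho/|z|^2)$. Integrating first in $y'$ shows that the third is $O(\eps\Lambda^{3/2}/(\rho|z|)+1+|\log|z||)$. Since $du-\kappa u^{\perp}d\theta=u^{\perp}dh+u\,d\log|u|$, the lemma follows.
\end{proof}

\begin{thebibliography}{DDMR}

\bibitem[All]{All} W.K. Allard, \emph{An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled}, Proc. Sympos. Pure Math. 44 (1986), 1--28.

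\bibitem[APS]{APS} M.F. Atiyah, V.K. Patodi, I.M. Singer, \emph{Spectral asymmetry and Riemannian geometry III}, Math. Proc. Cambridge Philos. Soc. 79 (1976), 71--99.

\bibitem[Bad]{Bad} M. Badran, \emph{Stable solutions in the abelian Higgs model}, arXiv:2609.11647 (2026).

\bibitem[BGH]{BGH} M. Badran, M.A.M. Guaraco, A. Halavati, \emph{Integral curvature estimates and geodesic limits for stable abelian Higgs fields}, arXiv:2609.21893 (2026).

\bibitem[BBO]{BBO} F. Bethuel, H. Brezis, G. Orlandi, \emph{Asymptotics for the Ginzburg--Landau equation in arbitrary dimensions}, J. Funct. Anal. 186 (2001), 432--520.

\bibitem[BOS]{BOS} F. Bethuel, G. Orlandi, D. Smets, \emph{Convergence of the parabolic Ginzburg--Landau equation to motion by mean curvature}, Ann. of Math. 163 (2006), 37--163.

\bibitem[BMR]{BMR} H. Brezis, F. Merle, T. Rivi\`ere, \emph{Quantization effects for $-\Delta u=u(1-|u|^2)$ in $\R^2$}, Arch. Rational Mech. Anal. 126 (1994), 35--58.

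\bibitem[Cal]{Cal} C. Callias, \emph{Axial anomalies and index theorems on open spaces}, Comm. Math. Phys. 62 (1978), 213--234.

\bibitem[Che]{Cheng} D.R. Cheng, \emph{Instability of solutions to the Ginzburg--Landau equation on $S^n$ and $\mathbb{CP}^n$}, arXiv:1911.04097 (2019).

\bibitem[ChM]{ChM} O. Chodosh, C. Mantoulidis, \emph{Minimal surfaces and the Allen--Cahn equation on 3-manifolds: index, multiplicity, and curvature estimates}, Ann. of Math. 191 (2020), 213--328.

\bibitem[CM]{CM} M. Comte, P. Mironescu, \emph{Remarks on nonminimizing solutions of a Ginzburg--Landau type equation}, Asymptot. Anal. 13 (1996), 199--215.

\bibitem[DDMR]{DDMR} J. D\'avila, M. del Pino, M. Medina, R. Rodiac, \emph{Interacting helical vortex filaments in the 3-dimensional Ginzburg--Landau equation}, J. Eur. Math. Soc. 24 (2022); arXiv:1901.02807.

\bibitem[GL]{GL} M. Gromov, H.B. Lawson, \emph{Positive scalar curvature and the Dirac operator on complete Riemannian manifolds}, Publ. Math. IH\'ES 58 (1983), 83--196.

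\bibitem[GS]{GS} S. Gustafson, I.M. Sigal, \emph{The stability of magnetic vortices}, Comm. Math. Phys. 212 (2000), 257--275.

\bibitem[JR]{JR} R. Jackiw, P. Rossi, \emph{Zero modes of the vortex-fermion system}, Nuclear Phys. B 190 (1981), 681--691.

\bibitem[LM]{LM} H.B. Lawson, M.-L. Michelsohn, \emph{Spin Geometry}, Princeton University Press (1989).

\bibitem[LS]{LS} H.B. Lawson, J. Simons, \emph{On stable currents and their application to global problems in real and complex geometry}, Ann. of Math. 98 (1973), 427--450.

\bibitem[LR]{LR} F.-H. Lin, T. Rivi\`ere, \emph{Complex Ginzburg--Landau equations in high dimensions and codimension two area minimizing currents}, J. Eur. Math. Soc. 1 (1999), 237--311.

\bibitem[LZ]{LZ} Y. Liu, L. Zhao, \emph{Stable solutions of the Ginzburg--Landau equation}, arXiv:2612.09577 (2026).

\bibitem[Mey]{Mey} N.G. Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa 17 (1963), 189--206.

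\bibitem[Mir]{Mir} P. Mironescu, \emph{Les minimiseurs locaux pour l'\'equation de Ginzburg--Landau sont \`a sym\'etrie radiale}, C. R. Acad. Sci. Paris S\'er. I Math. 323 (1996), 593--598.

\bibitem[OS]{OS} Y.N. Ovchinnikov, I.M. Sigal, \emph{Ginzburg--Landau equation I. Static vortices}, CRM Proc. Lecture Notes 12 (1997), 199--220.

\bibitem[PS]{PS} A. Pigati, D. Stern, \emph{Quantization and non-quantization of energy for higher-dimensional Ginzburg--Landau vortices}, Ars Inven. Anal. (2023), Paper No. 3.

\bibitem[Sim]{Simon} L. Simon, \emph{Lectures on Geometric Measure Theory}, Australian National University (1983).

\bibitem[St1]{Ste} D.L. Stern, \emph{$p$-Harmonic maps to $S^1$ and stationary varifolds of codimension 2}, arXiv:1802.03053 (2018).

\bibitem[St2]{Ste2} D. Stern, \emph{Existence and limiting behavior of min-max solutions of the Ginzburg--Landau equations on compact manifolds}, J. Differential Geom. 118 (2021), 335--371.

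\bibitem[Str]{Str} D. Stryker, \emph{A spinor proof of the classification of stable minimal surfaces in $\R^3$}, arXiv:2604.18922 (2026).

\bibitem[VW]{VW} C. Vafa, E. Witten, \emph{Eigenvalue inequalities for fermions in gauge theories}, Comm. Math. Phys. 95 (1984), 257--276.

\bibitem[WW]{WW} K. Wang, J. Wei, \emph{Finite Morse index implies finite ends}, Comm. Pure Appl. Math. 72 (2019), 1044--1119.

\end{thebibliography}

\end{document}
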